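\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\n}{\mathbb{N}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\tor}{\mathbb{T}}
\newcommand{\al}{\alpha}
\newcommand{\te}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\g}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ldim}{\underline{\dim}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[On flows and IETs that are disjoint from their inverses]
{On translation flows and special flows over IETs that are disjoint from their inverses}
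\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37A10, 37E35}

\begin{abstract}
We prove that for almost every translation surface in a non-hyperelliptic component of a stratum the vertical flow is disjoint from its inverse. This confirms, in a stronger form, a conjecture of Berk and Fr\k{a}czek. We also show that almost every interval exchange transformation (IET) with a non-degenerate, non-hyperelliptic permutation is disjoint from its inverse. Finally, over almost every IET, every piecewise absolutely continuous roof function with non-zero sum of jumps gives a special flow disjoint from its inverse, wherever its discontinuities lie.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Telling a measure-preserving system apart from its time reversal is one of the oldest instances of the isomorphism problem. Halmos and von Neumann \cite{HvN} showed that this is impossible for ergodic systems with discrete spectrum, and Anzai \cite{Anz} found the first transformation for which it is possible. In the sense of Baire category, most automorphisms \cite{dJ} and most flows \cite{DR} are even disjoint from their inverses. Concrete systems are harder to handle, because a system and its inverse are always spectrally isomorphic.

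A flow $(T_t)_{t\in\re}$ on a standard probability space $(X,\mu)$ is \emph{disjoint from its inverse} if $\mu\otimes\mu$ is the only $(T_t\times T_{-t})$-invariant measure on $X\times X$ with both marginals $\mu$. Such a flow is not isomorphic to its inverse, and has no non-trivial factor in common with it. The definition for automorphisms is the same.

Following an idea of Ryzhikov \cite{Ryz}, Fr\k{a}czek, Ku{\l}aga-Przymus and Lema\'nczyk \cite{FKL} used limits of off-diagonal $3$-joinings to distinguish special flows over rotations from their inverses. Berk and Fr\k{a}czek \cite{BF} carried the method over to almost every IET, for two classes of roof functions recalled below. They conjectured that in every non-hyperelliptic component of a stratum the vertical flow of a typical translation surface is not isomorphic to its inverse. Berk, Fr\k{a}czek and de la Rue \cite{BFR} proved the topological version: the surfaces whose vertical flow is weakly mixing and disjoint from its inverse form a dense $G_\de$ set. We prove the measure-theoretic version, which both papers leave open.

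\begin{theorem}\label{thm:flows}
Let $\mathcal C$ be a non-hyperelliptic connected component of a stratum of translation surfaces of genus $g\ge3$. For Masur--Veech almost every surface in $\mathcal C$, the vertical flow is disjoint from its inverse.
\end{theorem}

Neither restriction can be dropped. On a hyperelliptic component the involution reverses every vertical flow, and reversible vertical flows are dense in all the other components \cite[Proposition 1.2]{BFR}.

There is a similar dichotomy for IETs. Let $\Lambda^d=\{\la\in\re^d_+:|\la|=1\}$, where $|\la|=\sum_j\la_j$. An irreducible permutation $\pi$ of $\{1,\dots,d\}$ is \emph{non-degenerate} if its suspensions have no marked point of cone angle $2\pi$. We call it \emph{hyperelliptic} if its Rauzy class contains the symmetric permutation $j\mapsto d+1-j$.

\begin{theorem}\label{thm:iets}
Let $\pi$ be irreducible and non-degenerate. For almost every $\la\in\Lambda^d$, the IET $T_{\pi,\la}$ is isomorphic to its inverse if $\pi$ is hyperelliptic, and is disjoint from its inverse otherwise.
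\end{theorem}

Sections~\ref{sec:preli} and~\ref{sec:iets} contain the facts we need on joinings, dimension and Rauzy--Veech induction. In Section~\ref{sec:const} we deduce both theorems from the next result and from the H\"older estimates for spectral measures in \cite{Fo,BS,AFS}. A vector $h\in\re^d_+$ is identified with the roof function equal to $h_j$ on the $j$-th exchanged interval.

\begin{theorem}\label{thm:zero}
Let $\pi$ be irreducible, non-degenerate and not hyperelliptic, and let $h\in\re^d_+$. For almost every $\la\in\Lambda^d$ the following holds. If $\Phi$ is the Markov operator of a joining of the special flow $T_{\pi,\la}^h$ with its inverse, then the spectral measure of every function in the range of $\Phi$ is concentrated on a set of Hausdorff dimension zero.
\end{theorem}

The proof does not use $3$-joinings. At certain steps of the induction one tower fills almost the whole space, and orbits leave it through three thin towers, which they meet in the opposite order when time is reversed. In Section~\ref{sec:decor} we show that at such a step a joining can correlate only the frequencies that resonate with a difference of heights of the thin towers. These steps are rare. However, the resonance is a property of the preceding steps alone, so a Borel--Cantelli argument shows that it must hold at most scales. This forces dimension zero. The last implication is in the spirit of the Erd\H{o}s--Kahane argument in \cite{BS}, although we phrase it with entropy averages, as in \cite{HS}.

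In Section~\ref{sec:abscont} we turn to piecewise absolutely continuous roof functions $f$. We assume that $f$ is right-continuous and $\inf f>0$, and we write $S(f)=\int_0^1Df(x)\,dx$ for the sum of jumps.

\begin{theorem}\label{thm:abscont}
For every irreducible $\pi$ and almost every $\la\in\Lambda^d$, the IET $T=T_{\pi,\la}$ has the following properties.
\begin{enumerate}
\item If $f$ is piecewise absolutely continuous and $S(f)\ne0$, then $T^f$ is disjoint from its inverse.
\item For each $r\ge2$ there is a set $D\subset[0,1)^r$ of full measure with the following property. Suppose that the discontinuities of a piecewise absolutely continuous $f$ in the interiors of the exchanged intervals are $\beta_1,\dots,\beta_r$, with $(\beta_1,\dots,\beta_r)\in D$. Suppose also that two of the jumps at these points have non-zero sum, which is automatic for $r\ge3$. Then $T^f$ is not isomorphic to its inverse, and it is disjoint from its inverse if and only if it is weakly mixing.
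\end{enumerate}
\end{theorem}

This contains the main theorem of \cite{BF}. There non-isomorphism is proved in case (1) when $f$ is absolutely continuous on the exchanged intervals, and in case (2) when $r\ge3$, $f$ has no other discontinuities and no two jumps are opposite. Positive rational rescalings of time for related flows are treated in \cite{BK}.

We note one limitation. The exceptional set of $\la$ in Theorem~\ref{thm:zero} depends on $h$, and we do not know whether one null set serves all roof functions at once.

\section{Preliminaries}\label{sec:preli}
We write $\tor=\re/\z$ and $e(t)=e^{2\pi it}$, and $\|t\|$ denotes the distance from $t$ to $\z$.

\subsection{Special flows and joinings}
The special flow $T^f$ over an IET $T\colon I\to I$ acts on $X=\{(x,r):x\in I,\ 0\le r<f(x)\}$ by increasing $r$ at unit speed, with $(x,f(x))$ glued to $(Tx,0)$. It preserves the normalized area $\mu$. Once $f$ is fixed we denote this flow by $\cT=(T_t)_{t\in\re}$. We put $f^{(k)}=\sum_{0\le i<k}f\circ T^i$.

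Functions in $L^2(\mu)$ will be real valued. The spectral measure $\sigma_F$ is the symmetric measure with $\langle F\circ T_t,F\rangle=\int e(\te t)\,d\sigma_F(\te)$. For a bounded, real, even Borel function $\psi$, the spectral theorem gives an operator $\psi(\cT)$ of norm at most $\sup|\psi|$. If $\psi(\te)=\sum_tc_te(\te t)$ is a finite sum, then $\psi(\cT)F=\sum_tc_tF\circ T_t$.

A joining of $\cT$ with its inverse is a measure $\rho$ on $X\times X$ which has marginals $\mu$ and is invariant under $V_t=T_t\times T_{-t}$. Its \emph{Markov operator} is the contraction $\Phi$ of $L^2(\mu)$ defined by
\[
\int F(x)G(y)\,d\rho(x,y)=\langle F,\Phi G\rangle .
\]
It satisfies $\Phi(G\circ T_{-t})=(\Phi G)\circ T_t$, so it commutes with $\psi(\cT)$ for even $\psi$. The joining is the product measure exactly when all the functions $\Phi G$ are constant.

\subsection{Dimension of measures}
For a finite measure $\sigma$ on $\re$ put
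\[
\ldim(\sigma,\te)=\liminf_{r\to0}\frac{\log\sigma([\te-r,\te+r])}{\log r}.
\]
If $\ldim(\sigma,\te)=0$ for $\sigma$-a.e.\ $\te$, then $\sigma$ is concentrated on a set of Hausdorff dimension zero. On the other hand, the part of $\sigma$ on $\{\te:\ldim(\sigma,\te)>0\}$ vanishes on every such set; see \cite[Chapter 10]{Fa}.

\begin{lemma}\label{lem:porous}
Let $\sigma$ be a probability measure with $\ldim(\sigma,\te)\ge a$ almost everywhere. Let $M\ge3$ be an integer and $\eta>0$. Suppose that for all $k$ in a set of lower density at least $1-\eta$ there are $t_1,t_2,t_3\in[M^k/2,M^k]$ with
\[
\sigma\{\te:\min\nolimits_i\|\te t_i\|\ge1/M\}\le\eta .
\]
Then $a\le2\eta+\log60/\log M$.
\end{lemma}
\begin{proof}
Let $\mathcal P_k$ be the partition of $\re$ into $M$-adic intervals of length $M^{-k}$, and let $H$ denote conditional entropy for $\sigma$. Fatou's lemma gives
\[
a\log M\le\liminf_{n\to\infty}\frac1nH(\mathcal P_n\mid\mathcal P_0)
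=\liminf_{n\to\infty}\frac1n\sum_{k<n}H(\mathcal P_{k+1}\mid\mathcal P_k).
\]
Each term is at most $\log M$. For $k$ as in the hypothesis put $E=\{\te:\min_i\|\te t_i\|<1/M\}$. The intersection of $E$ with an atom of $\mathcal P_k$ is a union of at most six intervals of length at most $4M^{-k-1}$, so it meets at most $30$ atoms of $\mathcal P_{k+1}$. Conditioning on $\{E,E^c\}$, we get $H(\mathcal P_{k+1}\mid\mathcal P_k)\le\log2+\log30+\eta\log M$. Averaging over $k$ proves the lemma.
\end{proof}

\section{Interval exchange transformations}\label{sec:iets}
Our general reference is \cite{Vi}. The IET $T_{\pi,\la}$ splits $I=[0,|\la|)$ into consecutive intervals $I_j$ of lengths $\la_j$ and moves $I_j$ to the place $\pi(j)$. It translates $I_j$ by $(\Omega_\pi\la)_j$, where
\[
(\Omega_\pi)_{ij}=\tfrac12\big(\sgn(j-i)-\sgn(\pi(j)-\pi(i))\big).
\]
After $n$ steps of Rauzy--Veech induction we obtain $(\pi^n,\la^n)$, with exchanged intervals $I^n_j$. We have $\la=A^n\la^n$, where the non-negative unimodular matrix $A^n$ depends only on the first $n$ moves. Put $\bar\la^n=\la^n/|\la^n|$ and, for $h\in\re^d_+$, put $h^n=(A^n)^th$. The flow $T^h_{\pi,\la}$ is also the special flow over $T_{\pi^n,\la^n}$ under $h^n$. In this way $X$ is identified with the union of the \emph{towers} $I^n_j\times[0,h^n_j)$.

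Let $\Theta_\pi$ be the open cone of those $\tau\in\re^d$ for which $\sum_{j\le k}\tau_j>0>\sum_{\pi(j)\le k}\tau_j$ for $1\le k<d$. Each $\tau\in\Theta_\pi$ gives a translation surface (a zippered rectangle) whose vertical flow is the special flow over $T_{\pi,\la}$ with height vector $-\Omega_\pi\tau$. Up to a null set, a component of a stratum is covered by these surfaces, with $\pi$ ranging over the corresponding Rauzy classes. The Masur--Veech measure class is the Lebesgue class in $(\la,\tau)$. For a non-hyperelliptic component, the permutations that occur are non-degenerate and not hyperelliptic \cite{Ve82,KZ}.

\begin{theorem}[\cite{Ma,Ve82}]\label{thm:MV}
Let $\pi$ be irreducible.
\begin{enumerate}[(a)]
\item For almost every $\la\in\Lambda^d$ the induction never stops, $T_{\pi,\la}$ is uniquely ergodic, $|\la^n|\to0$, the return times to $[0,|\la^n|)$ tend to infinity, and $\la$ is determined by its sequence of moves.
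\item The Teichm\"uller flow on the area one zippered rectangles of the Rauzy class of $\pi$, taken modulo induction, is ergodic for a probability measure in the Lebesgue class. The set $\Sigma=\{|\la|=1\}$ is a cross-section. The orbit of $(\pi,\la,\tau)\in\Sigma$ meets it at the times $s_n=-\log|\la^n|$, at the points with permutation $\pi^n$, lengths $\bar\la^n$ and heights $|\la^n|\hat h^n$, where $\hat h=-\Omega_\pi\tau$.
\end{enumerate}
\end{theorem}

\subsection{Three intervals in the same cyclic order}
Suppose that $\pi(1)=d$. The set $\{2,\dots,d\}$ carries two cyclic orders, the natural one and the one given by $\pi$. Call three distinct letters \emph{coherent} if they have the same orientation in both orders. Write $a\sim b$ if the difference of the rows $a$ and $b$ of $\Omega_\pi$ is a multiple of the first row. This is an equivalence relation on $\{2,\dots,d\}$. A related combinatorial description of non-hyperelliptic classes is given in \cite[Section 4]{BFR}.

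\begin{lemma}\label{lem:triple}
The Rauzy class of a non-degenerate, non-hyperelliptic permutation contains a permutation $\pi_*$ with $\pi_*(1)=d$ which has three coherent, pairwise inequivalent letters $j_1<j_2<j_3$.
\end{lemma}
\begin{proof}
By \cite{Ra} the class contains $\pi_*$ with $\pi_*(1)=d$ and $\pi_*(d)=1$. Put $\Omega=\Omega_{\pi_*}$. The first row of $\Omega$ is $(0,1,\dots,1)$, and $\Omega_{a1}=-1$ for $a\ge2$. So $a\sim b$ means that $\Omega_{ax}-\Omega_{bx}$ does not depend on $x\ge2$, that is, $\Omega_{ab}+\Omega_{bx}+\Omega_{xa}=0$ for all $x\ge2$. For distinct $a,b,x$ this sum is half the difference of the two orientations of $(a,b,x)$. Hence two distinct letters are equivalent if and only if every triple containing both is coherent.

No letter is equivalent to its successor in the natural cyclic order. Otherwise the two letters would be consecutive in both orders. This would mean that $\pi_*(j+1)=\pi_*(j)+1$ for some $j$, or $\pi_*(2)=2$, or $\pi_*(d-1)=d-1$. Each of these produces a point of cone angle $2\pi$.

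Suppose that the required triple does not exist, and that $a\sim b$ for some $a\ne b$. Let $x$ and $y$ be the successors of $a$ and $b$. Neither is equivalent to $a$, so $a,x,b,y$ are distinct and appear in this natural cyclic order. Since $a\sim b$, they appear in the same way in the second order. Thus $(a,x,y)$ is coherent, and our supposition forces $x\sim y$. Now every other letter lies on the same side of $\{a,b\}$, and on the same side of $\{x,y\}$, in both orders. It therefore lies in the same one of the four arcs cut out by $a,x,b,y$. This gives $a\sim x$, a contradiction.

So all letters are inequivalent, and hence no triple is coherent. The second cyclic order is then the reverse of the first. As $\pi_*(d)=1$, the permutation $\pi_*$ is symmetric, which was excluded.
\end{proof}

\subsection{Choosing steps of the induction}
Fix an irreducible $\pi$, and fix $\pi_*$ in its Rauzy class with $\pi_*(1)=d$. When Lemma~\ref{lem:triple} applies, we take $\pi_*$ and $j_1,j_2,j_3$ from it and associate with a vector $h$ the numbers
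\[
q=h_1,\qquad u_1=h_{j_1}-h_{j_2},\qquad u_2=h_{j_2}-h_{j_3},\qquad u_3=h_{j_3}-h_{j_1}.
\]
For the vector $h^n$ they are denoted by $q_n$ and $u_i^n$. Fix $C$ so large that some height vector $-\Omega_{\pi_*}\tau$, $\tau\in\Theta_{\pi_*}$, has all ratios of coordinates less than $C/2$. Call $h$ \emph{balanced} if all ratios of its coordinates are at most $C$. Put
\[
\cN=\cN(\la,h)=\{n:\pi^n=\pi_*\text{ and }h^n\text{ is balanced}\}.
\]

\begin{lemma}\label{lem:visits}
For almost every $\la\in\Lambda^d$, every $h\in\re^d_+$ and every non-empty open $\cU\subset\Lambda^d$, the following hold.
\begin{enumerate}[(i)]
\item There are infinitely many $n\in\cN$ with $\bar\la^n\in\cU$.
\item Suppose that $\pi$ is non-degenerate and not hyperelliptic. For every $\eta>0$ and every sufficiently large integer $M$ there is $J$ such that all $k$ in a set of lower density at least $1-\eta$ have this property: there are $n\in\cN$ with $\bar\la^n\in\cU$ and $q_n\ge M^{k+1}$, and integers $1\le m_1,m_2,m_3\le J$, such that each $m_iu_i^n$ is congruent modulo $q_n$ to some $t_i\in[M^k/2,M^k]$.
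\end{enumerate}
\end{lemma}
\begin{proof}
We may take $\cU$ from a countable base. Let $O\subset\Sigma$ consist of the points with permutation $\pi_*$, lengths in $\cU$, and all ratios of heights less than $C/2$. It has positive measure in $\Sigma$. In case (ii), let $O(\xi,J)\subset O$ be the subset where, for each $i$, the set $\{mu_i/q:1\le m\le J\}\subset\tor$ meets every arc of length $\xi$. The letters $j_i$ are pairwise inequivalent, so $u_i/q$ is a ratio of two non-proportional linear forms in $\tau$. It is therefore irrational almost everywhere, and $O(\xi,J)$ increases to $O$, up to a null set, as $J\to\infty$.

For $O'\subset\Sigma$ let $[O']_\ell$ be the set of points whose Teichm\"uller orbit meets $O'$ at some time in $[0,\ell]$. The ergodic theorem holds for all the sets $[O]_\ell$ and $[O(\xi,J)]_\ell$ with rational parameters on a flow-invariant set of full measure. By Fubini's theorem, for almost every $\la$ we can choose $\tau$ so that $(\pi,\la,\tau)\in\Sigma$ lies in that set.

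The numbers $h^n_j$ and $\hat h^n_j$ are Birkhoff sums of two positive step functions along the same long orbit segment. By unique ergodicity, $h^n_j/\hat h^n_j$ tends to a positive limit independent of $j$. So every sufficiently late visit to $O$ has $n\in\cN$, which proves (i). At such a visit $|\la^n|\hat h_1^n\in[1/C,C]$, because the area is one. Hence $|\log q_n-s_n|\le c$ for a constant $c=c(\la,\tau,h)$.

By ergodicity, choose $\ell$ such that $[O]_\ell$ has measure greater than $1-\eta$. Let $M\ge e^{\ell+2c}$, put $\xi=1/(4M^3)$, and choose $J$ such that $[O(\xi,J)]_\ell$ also has measure greater than $1-\eta$. The set of $s$ for which $[s,s+\ell]$ contains the time $s_n$ of a visit to $O(\xi,J)$ has density greater than $1-\eta$. So, for $k$ in a set of lower density at least $1-\eta$, there is such an $s$ with $(k+1)\log M\le s-c<(k+2)\log M$. The corresponding $n$ satisfies $M^{k+1}\le q_n\le M^{k+3}$. If $k$ is large, the first $J$ multiples of $u_i^n/q_n$ meet every arc of length $2\xi$. In particular they meet $[M^k/(2q_n),M^k/q_n]$.
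\end{proof}

Let $\mathcal F_n$ be the $\sigma$-algebra on $\Lambda^d$ generated by the first $n$ moves. The next lemma combines the usual distortion estimate (cf.\ \cite{Ke}) with L\'evy's zero--one law.

\begin{lemma}\label{lem:BC}
Fix $h\in\re^d_+$ and a non-empty open $\cU\subset\Lambda^d$. Let $B_n\in\mathcal F_n$ be such that $n\in\cN(\la,h)$ for all $\la\in B_n$. Then for almost every $\la\in\limsup B_n$ there are infinitely many $n$ with $\la\in B_n$ and $\bar\la^n\in\cU$.
\end{lemma}
\begin{proof}
On an atom of $\mathcal F_n$, the conditional distribution of $\bar\la^n$ has density proportional to $|A^n\bar\la^n|^{-d}$. On $B_n$ the vector $h^n$ is balanced, so the ratios of the column sums of $A^n$ are bounded in terms of $C$ and $h$. Thus, on $B_n$, the conditional probability of $\{\bar\la^n\in\cU\}$ given $\mathcal F_n$ is at least some $c>0$ independent of $n$.

Put $W_m=\bigcup_{n\ge m}(B_n\cap\{\bar\la^n\in\cU\})$. By Theorem~\ref{thm:MV}(a) and the martingale theorem, $Leb(W_m\mid\mathcal F_n)$ converges almost everywhere to the indicator of $W_m$. On $\limsup B_n$ it is at least $c$ infinitely often. So almost every point of $\limsup B_n$ lies in every $W_m$.
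\end{proof}

\section{Piecewise constant roof functions}\label{sec:const}
In this section we prove Theorems~\ref{thm:zero}, \ref{thm:flows} and~\ref{thm:iets}. Let $\pi_*$ and $j_1,j_2,j_3$ be as in Lemma~\ref{lem:triple}. We begin with two statements about a single flow $T^h_{\pi_*,\la}$.

A \emph{tower function} is a bounded function of the form $F(x,r)=F_j(r)$ for $x\in I_j$. Let $w_F$ be the $q$-periodic extension of $F_1$ to $\re$, and put
\[
\widehat w_F(\te)=\frac1q\int_0^qw_F(r)e(-\te r)\,dr,\qquad
\nu_F=\sum_{\te\in q^{-1}\z}|\widehat w_F(\te)|^2\de_\te .
\]
The measure $\nu_F$ does not depend on $\la$.

\begin{lemma}\label{lem:close}
Suppose that $h$ is balanced and $\la_1\ge N(\la_2+\dots+\la_d)$. The set of points whose orbit is outside the first tower at some time in $[-Lq,Lq]$ has measure at most $(C+2L)/N$. For a tower function $F$ and $|t|\le Lq$,
\[
\Big|\int e(\te t)\,d\sigma_F(\te)-\int e(\te t)\,d\nu_F(\te)\Big|\le\frac{3(C+2L)}N\|F\|_\infty^2 .
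\]
\end{lemma}
\begin{proof}
The set in question has area at most $\sum_{j\ge2}\la_j(h_j+2Lq)$, while $X$ has area at least $\la_1q$. Off this set $F(T_t(x,r))F(x,r)=w_F(r+t)w_F(r)$. The mean of the right-hand side over the first tower is $\int e(\te t)\,d\nu_F(\te)$.
\end{proof}

Call a real, even trigonometric polynomial $\Psi$ on $\tor^3$ \emph{admissible} if $0\le\Psi\le1$ and $\Psi$ vanishes whenever one of its arguments is $0$. The following estimate is the core of the argument. We postpone its proof to Section~\ref{sec:decor}.

\begin{proposition}\label{prop:decor}
Let $\Psi$ be admissible, $\ep>0$ and $N_0\ge1$. There is a non-empty open set $\cU\subset\{\la\in\Lambda^d:\la_1>N_0(\la_2+\dots+\la_d)\}$ with the following property. Let $\la/|\la|\in\cU$, let $h$ be balanced, and put $\psi(\te)=\Psi(\te u_1,\te u_2,\te u_3)$. Then for the Markov operator $\Phi$ of any joining of $T^h_{\pi_*,\la}$ with its inverse, and any tower functions $F,G$,
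\[
|\langle F,\Phi\psi(\cT)G\rangle|\le\ep\|F\|_\infty\|G\|_\infty .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
\textbf{Step 1. The set of parameters.}
A \emph{code} consists of integers $n_0,l\ge1$ and rational numbers $c_{j,i}$, where $1\le j\le d$ and $0\le i<l$. For almost every $\la$ it defines the function $F$ on $X$ which equals $c_{j,i}$ on $I_j^{n_0}\times[ih_j^{n_0}/l,(i+1)h_j^{n_0}/l)$. Since $|\la^n|\to0$, the coded functions are dense in $L^2(\mu)$.

For $n\in\cN$ with $n\ge n_0$, the function $F$ is a tower function for the representation of the flow at step $n$. Let $\nu_F^n$ be the corresponding measure on $q_n^{-1}\z$. The first tower at step $n$ is a concatenation of towers of step $n_0$, in an order prescribed by the moves. Therefore \emph{$\nu^n_F$ depends only on $h$, the code and the first $n$ moves}.

Let $\kappa_M(x)=|M^{-1}\sum_{0\le l<M}e(lx)|^2$. We use the countable family of admissible polynomials
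\begin{equation}\label{eq:Psi}
\Psi(x_1,x_2,x_3)=\prod_{i=1}^3\big(1-\kappa_M(m_ix_i)\big),\qquad M,m_1,m_2,m_3\in\n,
\end{equation}
and we put $\psi_n(\te)=\Psi(\te u_1^n,\te u_2^n,\te u_3^n)$. Apply Lemma~\ref{lem:BC} to the sets
\[
B_n=\Big\{\la:n\in\cN,\ n\ge n_0,\ \int\psi_n\,d\nu_F^n>b\Big\}\in\mathcal F_n,
\]
for every code, every $\Psi$ in \eqref{eq:Psi}, every rational $b$ and every $\cU$ in a countable base. Fix $\la$ satisfying all these conclusions, as well as Theorem~\ref{thm:MV}(a) and Lemma~\ref{lem:visits}. Almost every $\la$ will do. For later use, note that the pairs $(\la,h)$ so selected can be taken to form a Borel set. Indeed, the conclusions of Lemma~\ref{lem:BC} are Borel conditions on $(\la,h)$, and the other two null sets do not depend on $h$.

\smallskip
\textbf{Step 2. A joining forces resonance at all late steps.}
Suppose that the theorem fails for $F=\Phi G$. Then for some $a>0$ the symmetric set $E=\{\te:\ldim(\sigma_F,\te)\ge a\}$ has positive $\sigma_F$-measure. Replacing $G$ by a multiple of $\mathbf 1_E(\cT)G$, we may assume that $\|F\|_2=1$ and that $\ldim(\sigma_F,\te)\ge a$ almost everywhere.

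Fix a rational $0<\eta<1$, and choose coded functions $F',G'$ with $\|F-F'\|_2<\eta$ and $\|G-G'\|_2<\eta$. For an even function $0\le\psi\le1$ we have $\int\psi\,d\sigma_F=\langle F,\Phi\psi(\cT)G\rangle$ and $\|\Phi\psi(\cT)G\|_2\le1$. Therefore
\begin{equation}\label{eq:approx}
\Big|\int\psi\,d\sigma_F-\langle F',\Phi\psi(\cT)G'\rangle\Big|\le3\eta,\qquad
\Big|\int\psi\,d\sigma_F-\int\psi\,d\sigma_{F'}\Big|\le3\eta .
\end{equation}
We claim that for every $\Psi$ in \eqref{eq:Psi},
\begin{equation}\label{eq:all}
\int\psi_n\,d\nu^n_{F'}\le7\eta\qquad\text{for all sufficiently large }n\in\cN .
\end{equation}
By Proposition~\ref{prop:decor} and Lemma~\ref{lem:close}, there is a set $\cU$ in the base such that all large $n\in\cN$ with $\bar\la^n\in\cU$ satisfy
\[
|\langle F',\Phi\psi_n(\cT)G'\rangle|\le\frac\eta2,\qquad
\Big|\int\psi_n\,d\sigma_{F'}-\int\psi_n\,d\nu^n_{F'}\Big|\le\frac\eta2 .
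\]
By \eqref{eq:approx}, the inequality in \eqref{eq:all} holds for these $n$. If it failed for infinitely many $n\in\cN$, then by Step~1 it would fail for infinitely many $n\in\cN$ with $\bar\la^n\in\cU$. This proves \eqref{eq:all}.

\smallskip
\textbf{Step 3. Resonance forces dimension zero.}
Choose $N$ with $24(C+6)\|F'\|_\infty^2\le\eta N$. Apply Lemma~\ref{lem:visits}(ii) to the set $\{\la'\in\Lambda^d:\la'_1>N(\la'_2+\dots+\la'_d)\}$, to $\eta$, and to a large $M$. Let $k$ be a large element of the resulting set, with its data $n,m_i,t_i$. Only finitely many polynomials \eqref{eq:Psi} have this $M$ and $m_i\le J$, and $n\to\infty$ as $k\to\infty$. So the inequality in \eqref{eq:all} holds for this $n$ and these $m_i$. Put
\[
\psi^*(\te)=\prod_{i=1}^3\big(1-\kappa_M(\te t_i)\big).
\]
On $q_n^{-1}\z$ we have $\psi^*=\psi_n$, so $\int\psi^*\,d\nu^n_{F'}\le7\eta$. Moreover, $\psi^*$ is a combination of functions $e(\te t)$ with $|t|\le3M^{k+1}\le3q_n$, and the moduli of its coefficients sum to at most $8$. Lemma~\ref{lem:close} gives $\int\psi^*\,d\sigma_{F'}\le8\eta$, and then \eqref{eq:approx} gives $\int\psi^*\,d\sigma_F\le11\eta$.

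If $\|x\|\ge1/M$, then $\kappa_M(x)\le(2M\|x\|)^{-2}\le1/4$. Thus $\psi^*>1/3$ wherever $\min_i\|\te t_i\|\ge1/M$, and that set has $\sigma_F$-measure at most $33\eta$. By Lemma~\ref{lem:porous}, $a\le66\eta+\log60/\log M$. Letting $M\to\infty$ and then $\eta\to0$ contradicts $a>0$.
\end{proof}

We now combine this with the following known estimates. Part (a) is \cite[Theorem 1.1]{BS}; see also \cite[Corollary 1.7]{Fo}. Part (b) is contained in \cite[Theorem 1.1]{AFS}. They are quantitative forms of the weak mixing theorem of \cite{AF}.

\begin{theorem}\label{thm:holder}
In each of the following cases there is $\g>0$ such that, for every Lipschitz function $F$ and every frequency $\te\ne0$, one has $\sigma_F([\te-r,\te+r])=O(r^\g)$ as $r\to0$:
\begin{enumerate}[(a)]
\item the vertical flow of almost every surface in a stratum of genus at least two;
\item the IET $T_{\pi,\la}$ for almost every $\la$, where $\pi$ is irreducible with suspensions of genus at least two, and frequencies lie in $\tor$.
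\end{enumerate}
\end{theorem}

Let $Z$ be a Borel set of Hausdorff dimension zero. In both cases the spectral projection of $Z\setminus\{0\}$ kills every Lipschitz function, so it is zero. Consequently,
\begin{equation}\label{eq:const}
\text{an $L^2$ function whose spectral measure is concentrated on $Z$ is constant,}
\end{equation}
since such a function is invariant and the system is ergodic.

\begin{proof}[Proof of Theorem~\ref{thm:flows}]
Let $\pi$ be a permutation associated with $\mathcal C$. Rescaling $\la$ does not affect the flow. By Theorem~\ref{thm:zero}, the measurability noted in Step~1 and Fubini's theorem, the conclusion of Theorem~\ref{thm:zero} holds with $h=-\Omega_\pi\tau$ for almost every $(\la,\tau)$. By \eqref{eq:const}, for almost every surface the range of the Markov operator of any joining with the inverse consists of constants.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iets}]
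Take $h=(1,\dots,1)$. Suppose first that $\pi$ is not hyperelliptic. Let $\rho_0$ be a joining of $T$ and $T^{-1}$, with Markov operator $\Phi_0$, and view it as a measure on $(I\times\{0\})^2$. Then $\rho=\int_0^1(V_t)_*\rho_0\,dt$ is a joining of $T^h$ with its inverse. For $g\in L^2(I)$ and $G(y,r)=g(Ty)$ we have $\Phi G(x,r)=\Phi_0g(x)$.

The time-one map of $T^h$ is $T\times\mathrm{Id}$. So the spectral measure of $\Phi_0g$ for $T$ is the image of $\sigma_{\Phi G}$ modulo $1$. For almost every $\la$ it is concentrated on a set of dimension zero, by Theorem~\ref{thm:zero}. Non-degenerate permutations have genus at least two, so \eqref{eq:const} shows that $\Phi_0g$ is constant. Hence $\rho_0$ is the product measure.

If $\pi$ is hyperelliptic, then by Lemma~\ref{lem:visits}(i) almost every $\la$ has a step $n$ at which $\pi^n$ is symmetric. The map
\[
(x,r)\mapsto\big(|\la^n|-T_{\pi^n,\la^n}x,\ h^n_j-r\big),\qquad x\in I^n_j,
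\]
turns each tower upside down and conjugates the flow to its inverse. The heights $h^n_j$ are integers, so this map permutes the floors of the towers of $T$. It therefore induces an isomorphism of $T$ with $T^{-1}$.
\end{proof}

\section{Decorrelation of a flow and its inverse}\label{sec:decor}
Here we prove Proposition~\ref{prop:decor}. The model for the order in which an orbit meets the thin towers is the rotation by $\al=\sum_{n\ge1}4^{-n!}$, coded by the arcs $Y_i=[\frac{i-1}3,\frac i3)$, $i=1,2,3$. The use of rigidity times to show that a step function is not a coboundary is classical; cf.\ \cite{Ve69}.

\begin{lemma}\label{lem:rot}
For all $\de,\ep>0$ there is $K\in\n$ with the following property. Let $\chi\colon\tor\to\tor$ be constant on each $Y_i$, with its three values at mutual distances at least $\de$. Then for all $z,z'\in\tor$,
\[
\Big|\frac1K\sum_{0\le k<K}e\Big(\sum_{0\le l<k}\big(\chi(z+l\al)-\chi(z'-l\al)\big)\Big)\Big|\le\ep .
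\]
\end{lemma}
\begin{proof}
Suppose that the inequality fails for every $K$, with data $\chi_K,z_K,z'_K$. Put $v_K=z_K+z'_K$ and $\varphi_K(z)=\chi_K(z)-\chi_K(v_K-z)$. The inner sum is then the Birkhoff sum $\varphi_K^{(k)}(z_K)$ for the rotation by $\al$. Pass to a subsequence along which $\chi_K\to\chi$, $v_K\to v$, and the empirical measures of the points
\[
\big(z_K+k\al,\ e(\varphi_K^{(k)}(z_K))\big)\in\tor\times S^1,\qquad0\le k<K,
\]
converge to a measure $P$. The first marginal of $P$ is Lebesgue measure.

The functions $\varphi_K$ converge to $\varphi(z)=\chi(z)-\chi(v-z)$ locally uniformly off at most six points. Hence $P$ is invariant under $(z,\zeta)\mapsto(z+\al,\zeta e(\varphi(z)))$. The conditional expectation $g(z)$ of $\zeta$ given $z$ therefore satisfies $g(z+\al)=e(\varphi(z))g(z)$, and $|\int g|\ge\ep$. By ergodicity, $|g|$ is a non-zero constant. For $Q=4^{n!}$ we have $\|Q\al\|\to0$, so
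\begin{equation}\label{eq:cob}
e(\varphi^{(Q)}(z))=g(z+Q\al)/g(z)\to1\quad\text{in measure}.
\end{equation}

We now compute $\varphi^{(Q)}$. There are odd integers $p$ with $Q^2|\al-p/Q|\to0$. Outside a set whose measure tends to zero, it follows that $\varphi^{(Q)}(z)=\sum_{0\le l<Q}\varphi(z+l/Q)$. Write $Q=3m+1$. Each arc $Y_i$ contains $m$ of the points $z+l/Q$, except for the arc containing $Qz$, which contains $m+1$. Applying this to $z$ and to $v-z$ gives
\[
\sum_{0\le l<Q}\varphi(z+l/Q)=\chi(Qz)-\chi(Qv-Qz).
\]
The sum $\sum_i\mathbf 1_{Y_i}*\mathbf 1_{Y_i}$ is identically $1/3$: its terms are tent functions of height and half-width $1/3$, centred at $0$, $1/3$ and $2/3$. So $Qz$ and $Qv-Qz$ lie in different arcs for a set of $z$ of measure $2/3$. On this set the displayed sum is at distance at least $\de$ from $0$, contradicting \eqref{eq:cob}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decor}]
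Assume that $\|F\|_\infty,\|G\|_\infty\le1$. There is $L=L(\Psi,C)$ such that, for every balanced $h$,
\[
\psi(\te)=\sum_tc_te(\te t),\qquad\text{with }|t|\le Lq\text{ and }\sum_t|c_t|\le L .
\]
Choose $\de>0$ such that $\Psi\le\ep/2$ whenever one of its arguments is within $\de$ of $0$. Take $K$ from Lemma~\ref{lem:rot} for $\de$ and $\ep/2$. Put $D=L+1+K(1+C)$. Then choose $\ep'>0$ and an integer $N>N_0$ such that
\begin{equation}\label{eq:choice}
2L\Big(\frac{C+2D}N+2\ep'\Big)\le\frac\ep2 .
\end{equation}

\smallskip
\textbf{Step 1. The set $\cU$.}
Rescale $\la$ so that $\la_2+\dots+\la_d=1$, and consider $\la_1=N+b$ with $0<b<1$. Since $\pi_*(1)=d$, the map $T=T_{\pi_*,\la}$ is $x\mapsto x+1$ on $I_1$, and it sends $[\la_1,\la_1+1)$ onto $[0,1)$. Suppose that an orbit leaves $I_1$ at the point $\la_1+z$. It returns to $I_1$ at the next iterate, stays there for $N$ or $N+1$ iterates, and leaves again at $\la_1+Rz$, where
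\[
Rz=T(\la_1+z)-b\pmod1 .
\]
Define $\iota(z)\in\{2,\dots,d\}$ by $\la_1+z\in I_{\iota(z)}$.

Consider the limiting case in which $\la_{j_1}=\la_{j_2}=\la_{j_3}=1/3$ and the other $\la_j$, $j\ge2$, vanish. Then $\iota=j_i$ on $Y_i$. The triple is coherent, so $z\mapsto T(\la_1+z)$ is a rotation by a multiple of $1/3$. Hence, for a suitable $b\in(0,1)$, the map $R$ is the rotation by $\al$.

As the parameters tend to this case, $R^{\pm1}$ converge to the rotations by $\pm\al$, locally uniformly off a finite set. So there is a non-empty open set $\cU\subset\Lambda^d$ of parameters for which all $z$ outside a set of measure $\ep'$ are \emph{regular}, in the sense that
\begin{equation}\label{eq:reg}
z+l\al\in Y_i\ \Longrightarrow\ \iota(R^lz)=j_i\qquad\text{for }|l|\le K,\ i=1,2,3 .
\end{equation}
From now on $\la/|\la|\in\cU$.

\smallskip
\textbf{Step 2. The functions along orbits.}
A \emph{run} of an orbit of the flow is a maximal time interval spent in the first tower. Each run lasts $Nq$ or $(N+1)q$. Consecutive runs are separated by one passage through another tower, which lasts at most $Cq$.

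Call $x\in X$ \emph{forward good} if its orbit is in the first tower throughout $[-Dq,Dq]$ and the coordinate $z$ of its next exit is regular. Call $y$ \emph{backward good} if its orbit is in the first tower throughout $[-Dq,Dq]$ and the coordinate $z'$ of its previous exit is regular. The points of the first tower with a non-regular next exit have measure at most $\ep'(N+1)/N\le2\ep'$, and the same holds for the previous exit. By Lemma~\ref{lem:close}, each kind of goodness fails on a set of measure at most $(C+2D)/N+2\ep'$.

Let $x$ be forward good, at height $r$, and let $y$ be backward good, at height $r'$. Put
\[
H_k=\sum_{0\le l<k}h_{\iota(R^lz)},\qquad H'_k=\sum_{0\le l<k}h_{\iota(R^{-l}z')} .
\]
Let $0\le k<K$. The endpoints of the $k$-th next run of $x$ differ from those of its current run by $kNq$, up to an error of at most $K(1+C)q$. By the choice of $D$, this run contains $kNq+[-Lq,(L+1)q]$. It starts at a time congruent to $H_k-r$ modulo $q$. Similarly, the $k$-th previous run of $y$ contains $-kNq-[-Lq,(L+1)q]$, and it starts at a time congruent to $-H'_k-r'$. Hence for $0\le t\le q$,
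\[
F(T_{kNq+t}x)=w_F(r+t-H_k),\qquad
(\psi(\cT)G)(T_{-kNq-t}y)=\widetilde w(r'-t+H'_k).
\]
Here $\widetilde w=\sum_sc_sw_G(\cdot+s)$, whose Fourier coefficients are $\psi(\te)\widehat w_G(\te)$.

\smallskip
\textbf{Step 3. Averaging.}
Since the joining $\rho$ is invariant, $\langle F,\Phi\psi(\cT)G\rangle=\int\Xi\,d\rho$, where
\[
\Xi(x,y)=\frac1K\sum_{0\le k<K}\frac1q\int_0^qF(T_{kNq+t}x)\,(\psi(\cT)G)(T_{-kNq-t}y)\,dt .
\]
We always have $|\Xi|\le L$. By \eqref{eq:choice}, the pairs in which $x$ is not forward good or $y$ is not backward good contribute at most $\ep/2$. For the other pairs, Step~2 and Parseval's identity give
\[
\Xi(x,y)=\sum_{\te\in q^{-1}\z}\widehat w_F(\te)\,\widehat w_G(\te)\,e(\te(r+r'))\,\psi(\te)\,m(\te),
\qquad m(\te)=\frac1K\sum_{0\le k<K}e\big(\te(H'_k-H_k)\big).
\]
If $\|\te u_i\|<\de$ for some $i$, then $\psi(\te)\le\ep/2$. Otherwise let $\chi$ be equal to $\te h_{j_i}$ on $Y_i$. Its values are $\de$-separated, and by \eqref{eq:reg} the complex conjugate of $m(\te)$ is the average in Lemma~\ref{lem:rot}. So $|m(\te)|\le\ep/2$. In both cases $|\psi(\te)m(\te)|\le\ep/2$, and the Cauchy--Schwarz inequality gives $|\Xi(x,y)|\le\ep/2$. This completes the proof.
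\end{proof}

\section{Piecewise absolutely continuous roof functions}\label{sec:abscont}
In this section we prove Theorem~\ref{thm:abscont}. As in \cite{BF}, we use the rigid towers of Veech \cite{Ve84}. As in \cite[Section 3]{BFR}, we show that an ergodic joining has an extra invariance. The additional ingredient is to follow the horizontal positions of the two points in the tower, which drift in opposite directions.

We will use the following consequence of the mean ergodic theorem. Let $(V_t)$ be an ergodic flow or $\z$-action preserving a probability measure $\rho$. If the functions $\phi_n$ are uniformly bounded and $\phi_n\circ V_t-\phi_n\to0$ in measure for each $t$, then
\begin{equation}\label{eq:indep}
\int\phi_nW\,d\rho-\int\phi_n\,d\rho\int W\,d\rho\to0\qquad\text{for every }W\in L^1(\rho).
\end{equation}

Let $T=T_{\pi,\la}$, with $\la$ as in Theorem~\ref{thm:MV}(a) and Lemma~\ref{lem:visits}. Apply Lemma~\ref{lem:visits}(i) to $h=(1,\dots,1)$ and to open sets shrinking to the vertex $(1,0,\dots,0)$. After relabelling, the first towers at the chosen steps are towers $\{T^i\Delta_n:0\le i<p_n\}$ such that:
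\begin{itemize}
\item each floor is a subinterval of an exchanged interval;
\item $\Delta_n=[0,|\Delta_n|)$, $p_n\to\infty$ and $p_n|\Delta_n|\to1$;
\item $T^{p_n}$ translates $\Delta_n$ by $\g_n|\Delta_n|$, where $0<\g_n\to0$.
\end{itemize}
Let $z_n(x)\in[0,1)$ be the relative position of $x$ in its floor, and put $z_n=0$ off the tower. Then $z_n\circ T-z_n\to0$ in measure. If $x$ is in the tower and $z_n(x)<1-\g_n$, then $T^{p_n}x$ is in the same floor and $z_n(T^{p_n}x)=z_n(x)+\g_n$.

\begin{lemma}\label{lem:D}
For almost every $(\beta_1,\dots,\beta_r)\in[0,1)^r$, every point of $[0,1]^r$ is a limit point of the sequence $(z_n(\beta_1),\dots,z_n(\beta_r))$.
\end{lemma}
\begin{proof}
Let $J_1,\dots,J_r\subset(0,1)$ be intervals with rational endpoints, and put $E_n=\prod_lz_n^{-1}(J_l)$. By \eqref{eq:indep}, $Leb(E_n\cap B)\to Leb(B)\prod_l|J_l|$ for every box $B$, and hence for every Borel set $B$. Taking for $B$ the complement of $\bigcup_{n\ge m}E_n$ shows that this complement is null.
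\end{proof}

Let $f$ be piecewise absolutely continuous. Let $\beta_1,\dots,\beta_r$ be its discontinuities in the interiors of the exchanged intervals, with jumps $d_1,\dots,d_r$. Pass to any subsequence along which $z_n(\beta_l)\to\zeta_l$ for all $l$, and put
\[
c(z)=S(f)z+\sum_{l:\,\zeta_l\le z}d_l .
\]

\begin{lemma}\label{lem:sums}
There are numbers $a_n\to\infty$ such that $f^{(p_n)}-a_n-c\circ z_n\to0$ in measure. Moreover, $f^{(p_n)}-a_n$ is bounded, uniformly in $n$, on the part of the tower where $z_n<1-\g_n$.
\end{lemma}
\begin{proof}
Put $a_n=f^{(p_n)}(0)-\sum_{l:\,z_n(\beta_l)=0}d_l$. For $x\in\Delta_n$,
\[
f^{(p_n)}(x)-a_n=\int_0^x(Df)^{(p_n)}(t)\,dt+\sum_{l:\,z_n(\beta_l)\le z_n(x)}d_l .
\]
For every $g\in L^1$ with zero mean, $\int_{\Delta_n}|g^{(p_n)}|\to0$. This follows from unique ergodicity when $g$ is continuous on $[0,1]$. The general case follows by approximation, since the integral is at most $\|g\|_1$. Taking $g=Df-S(f)$, we see that the integral in the display equals $S(f)z_n(x)+o(1)$, uniformly in $x$.

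Now let $0\le i<p_n$ and $z_n(x)<1-\g_n$. Then
\[
f^{(p_n)}(T^ix)-f^{(p_n)}(x)=\sum_{0\le j<i}\big(f(T^jT^{p_n}x)-f(T^jx)\big).
\]
This is a sum of increments of $f$ over disjoint intervals of total length at most $\g_n$. It is bounded by the variation of $f$. By absolute continuity it is uniformly $o(1)$, unless $z_n(x)$ is within $\g_n$ of some $z_n(\beta_l)$.
\end{proof}

Extend $z_n$ to $X$ by $z_n(x,r)=z_n(x)$. Let $\rho$ be an ergodic joining of $T^f$ with its inverse, and consider the closed subgroup
\[
\Gamma=\{t\in\re:(\mathrm{Id}\times T_t)_*\rho=\rho\}.
\]
Passing to a further subsequence, assume that the distribution of $(z_n(x),z_n(y))$ under $\rho$ converges to a measure $P$ on $[0,1]^2$. Both marginals of $P$ are Lebesgue measure.

\begin{lemma}\label{lem:drift}
Let $(z,z')\in\supp P\cap(0,1)^2$.
\begin{enumerate}[(i)]
\item If $c$ is continuous at $z$ and at $z'$, then $c(z')-c(z)\in\Gamma$.
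\item If $0<t<\min(1-z,z')$, then $(z+t,z'-t)\in\supp P$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $F,G$ be continuous, with compact support in the interior of $X$. We have
\[
T_{a_n}(x,r)=T_{r+a_n-f^{(p_n)}(x)}(T^{p_n}x,0),
\]
and $T^{p_n}x-x\to0$ in measure. For $t$ in a bounded range, $F(T_t(x,0))$ is uniformly continuous in $(x,t)$ once $x$ avoids a neighbourhood of a certain finite set. Lemma~\ref{lem:sums}, and the same argument with $T^{-p_n}$, now show that
\[
F(T_{a_n}x)-F(T_{-c(z_n(x))}x)\to0,\qquad G(T_{-a_n}y)-G(T_{c(z_n(y))}y)\to0
\]
in measure on $X$.

For $\phi\in C([0,1]^2)$ put $\phi_n(x,y)=\phi(z_n(x),z_n(y))$. Both $\phi_n$ and $\phi_n\circ V_{-a_n}$ satisfy the hypothesis of \eqref{eq:indep}. We compute the limit of $\int\phi_n\cdot(F\otimes G)\circ V_{a_n}\,d\rho$ in two ways. Applying \eqref{eq:indep} to $\phi_n\circ V_{-a_n}$ gives $\int\phi\,dP\int F\otimes G\,d\rho$. Alternatively, use the last display, approximate $c$ uniformly by step functions, and apply \eqref{eq:indep} on each resulting box of $[0,1]^2$. This gives
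\[
\int\phi(z,z')\int F(T_{-c(z)}x)G(T_{c(z')}y)\,d\rho(x,y)\,dP(z,z').
\]
As $\phi,F,G$ are arbitrary, $\rho$ is invariant under $T_{-c(z)}\times T_{c(z')}$ for $P$-almost every $(z,z')$. Composing with $V_{c(z)}$ shows that $c(z')-c(z)\in\Gamma$ almost everywhere. Since $\Gamma$ is closed, (i) follows.

(ii) Put $k_n=\lfloor t/\g_n\rfloor$. By Lemma~\ref{lem:sums}, one passage through the tower takes time $a_n+O(1)$. Forward in time it increases $z_n$ by $\g_n$, and backward in time it decreases $z_n$ by $\g_n$, as long as the orbit stays in the tower. Since $a_n\to\infty$, an orbit makes $k_n(1+o(1))$ passages in time $k_na_n$. So if $(z_n(x),z_n(y))$ is close to $(z,z')$, the map $V_{k_na_n}$ changes this pair by $(t,-t)+o(1)$, uniformly. This map preserves $\rho$, so every neighbourhood of $(z+t,z'-t)$ has positive $P$-measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abscont}]
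By ergodic decomposition it suffices to consider ergodic joinings $\rho$.

(1) Choose $(z,z')\in\supp P\cap(0,1)^2$ with neither coordinate among the $\zeta_l$. By Lemma~\ref{lem:drift}, for all small $t>0$,
\[
c(z'-t)-c(z+t)=c(z')-c(z)-2S(f)t\in\Gamma .
\]
Hence $\Gamma=\re$. Since the flow is ergodic, $\rho=\mu\otimes\mu$.

(2) Let $D$ be the set given by Lemma~\ref{lem:D}. By (1) we may assume that $S(f)=0$, and after renumbering that $d_1+d_2\ne0$. Choose the subsequence so that $\zeta_1=1/3$, $\zeta_2=2/3$ and $\zeta_l=0$ for $l\ge3$. Then $c$ takes three distinct constant values on the three open thirds of $(0,1)$.

Suppose that $\Gamma=\{0\}$. Choose $(z,z')\in\supp P$ with $1/3<z<2/3$ and $z'\notin\frac13\z$. By Lemma~\ref{lem:drift}(i), also $1/3<z'<2/3$. Choose $t$ with $2/3-z<t<1/3$ and $z'-t\ne1/3$. Then $(z+t,z'-t)\in\supp P$, with $z+t>2/3>z'-t$. This contradicts Lemma~\ref{lem:drift}(i).

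So every ergodic joining is invariant under $\mathrm{Id}\times T_t$ for some $t\ne0$. The graph of an isomorphism cannot have this invariance, because $T_t\ne\mathrm{Id}$. If the flow is weakly mixing, then $T_t$ is ergodic and $\rho=\mu\otimes\mu$. If it is not weakly mixing, an eigenfunction gives a circle factor common to the flow and its inverse.
\end{proof}

\begin{remark}
The condition on the jumps in (2) cannot be omitted. Over a rotation, the roof function $1+\mathbf 1_{[\beta_1,\beta_2)}$ is invariant under the reflection $x\mapsto\beta_1+\beta_2-x$. The resulting special flow is therefore isomorphic to its inverse for all $\beta_1,\beta_2$.
\end{remark}

\end{document}
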